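\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[2]

\begin{document}

\begin{center}
{\bf\Large Exact reconstruction of nuclear parton distributions from the transverse momentum spectrum of neutral gauge bosons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the rapidity and transverse momentum spectrum of $Z/\gamma^*$ bosons in proton-nucleus collisions, at one mass $Q$ and one energy $\sqrt S$, can be inverted for the nuclear parton distributions. At order $\alpha_s$, and for known proton distributions that satisfy three mild conditions, it determines the nuclear gluon and every quark combination on which it depends, at all $x>Q^2/S$. No jets, lepton angles, flavor tags, or parametrization are needed. For $n$ unknown distributions, $n+1$ bounded moments of $Q_T/M_T$ suffice, and the solution is an explicit convergent series. Higher orders can be included recursively. For analytic distributions, any open region of the spectrum already fixes the solution. The approximate correspondence between the nuclear modifications of this spectrum and of the parton distributions thus becomes a one-to-one relation.
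\end{abstract}

\section{Introduction}

The parton distribution functions (PDFs) of a nucleus differ from those of its nucleons. The ratio $R_a=f_{a/A}/(Af_{a/N})$ for a parton $a$ is below unity at small $x$ (shadowing), exceeds it near $x=0.1$ (antishadowing), drops again in the valence region (the EMC effect), and rises as $x\to1$ (Fermi motion). How the gluon and the individual quark flavors share this pattern is inferred from global fits~\cite{EPPS,NNPDF,nCTEQ}, which combine many processes with a parametrized $x$ dependence.

Lepton pairs with nonzero transverse momentum $Q_T$ are sensitive to both quarks and gluons~\cite{BGK,ZF,KQ}. Guzey, Guzzi, Nadolsky, Strikman, and Wang~\cite{GGNSW} used $Q_T$ resummation~\cite{CSS} to compute the ratio $r_\sigma$ of the $Z/\gamma^*$ cross sections with and without nuclear modifications. They found that $r_\sigma$ follows the ratios $R_a$ to 5--10\% if the latter are read at
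\begin{equation}
x_{2c}=(M_T+Q_T)\,e^{-y}/\sqrt S,\qquad M_T=\sqrt{Q^2+Q_T^2}.
\label{xc}
\end{equation}
This rule averages over momentum fractions and mixes the parton species.

Predictions for the process have since reached next-to-next-to-leading order (NNLO)~\cite{Chen}, and the correspondence has been sharpened with more exclusive final states~\cite{SRZ,YRZ}. In particular, Yang, Ru, and Zhang~\cite{YRZ} combine $Z$, $Z+$jet, and $Z+c$-jet production to image the light-quark, gluon, and charm ratios. Their separation rests on approximate equalities between nuclear effects in different processes, which they test numerically. Lepton angular coefficients give further information on the subprocess fractions~\cite{Peng,Bodek}. Exact inversions are known in deep inelastic scattering, where a set of PDFs can be traded for an equal number of structure functions~\cite{Lappi}. The question of uniqueness in the general determination of PDFs has been raised in Ref.~\cite{Hanninen}. To our knowledge it has not been answered for the inclusive Drell-Yan spectrum.

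In this paper we prove that the observable of Ref.~\cite{GGNSW} is sufficient by itself: at lowest order, $r_\sigma(y,Q_T)$ at a single mass determines the gluon and quark ratios point by point. Two observations make this possible. At fixed Bjorken $x$, the variable $Q_T^2/Q^2$ factorizes into a proton part and a nuclear part, so that its moments obey Abel equations. In these equations the nuclear gluon is effectively weighted by a derivative of the proton quark distribution, which no combination of nuclear quarks can imitate.

The moments are introduced in Sec.~\ref{sec:moments} and inverted in Sec.~\ref{sec:inversion}. Section~\ref{sec:lead} gives a two-moment formula for the gluon and treats higher orders, limited acceptance, and nonperturbative smearing. We conclude in Sec.~\ref{sec:conclusions}.

\section{Application of $Q_T$ moments to nuclear scattering}
\label{sec:moments}

\subsection{$pA$ collisions}

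Let $P_1$ be the proton momentum, $P_2$ the momentum per nucleon of the nucleus, and $S=2P_1\cdot P_2$. The lepton pair has momentum $q$, mass $Q$, and rapidity $y$, positive along the proton. The lepton angles are integrated over. We work at leading twist with massless quarks and keep $Q$ fixed. The PDFs and $a_s=\alpha_s/2\pi$ are evaluated at the scale $Q$, and $\tau=Q^2/S$. The nuclear PDFs vanish above a momentum fraction $\xi_m$, which is $1$ in most fits and $A$ if Fermi motion is included.

Three luminosities appear at order $\alpha_s$:
\begin{align}
L_{q\bar q}&=\sum_j\sigma_j\,f_{\bar j/p}(\xi_1)\,f_{j/A}(\xi_2),\nonumber\\
L_{gq}&=g_p(\xi_1)\sum_j\sigma_j\,f_{j/A}(\xi_2),\label{lumi}\\
L_{qg}&=q_p(\xi_1)\,g_A(\xi_2),\qquad q_p\equiv\sum_j\sigma_j f_{j/p}.\nonumber
\end{align}
Here $j$ runs over quarks and antiquarks. The coefficients $\sigma_j=\sigma_{\bar j}>0$ include $\gamma^*$ and $Z$ exchange and their interference. They are normalized so that the Born cross section is $d\sigma/dQ^2dy=L_{q\bar q}(\sqrt\tau e^y,\sqrt\tau e^{-y})$.

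For $Q_T>0$, the standard lowest-order result~\cite{APP} is
\begin{equation}
\frac{d\sigma}{dQ^2}=a_s\int d\xi_1\,d\xi_2\,d\hat t\;\frac{S}{\hat s^2}\sum_{c=q\bar q,\,gq,\,qg}h_c\,L_c ,
\label{LO}
\end{equation}
where $\hat s=\xi_1\xi_2S$, $\hat t=(\xi_1P_1-q)^2$, $\hat u=(\xi_2P_2-q)^2$, and
\begin{equation}
h_{q\bar q}=C_F\frac{\hat t^2+\hat u^2+2\hat sQ^2}{\hat t\hat u},\qquad
h_{qg}=T_F\frac{\hat s^2+\hat t^2+2\hat uQ^2}{-\hat s\hat t}.
\end{equation}
The function $h_{gq}$ is $h_{qg}$ with $\hat t\leftrightarrow\hat u$, and $C_F=4/3$, $T_F=1/2$.

\subsection{Moments at fixed Bjorken $x$}

We replace the rapidity by the Bjorken variable of the nucleus,
\begin{equation}
x=\frac{Q^2}{2P_2\cdot q}=\frac{Q^2e^{-y}}{M_T\sqrt S},\qquad x_1\equiv\frac{\tau}{x}=\frac{M_Te^y}{\sqrt S},
\end{equation}
and define $z_1=x_1/\xi_1$, $z_2=x/\xi_2$, and $\bar z=1-z$. Then $Q^2=z_1z_2\hat s$, $\hat u=-z_1\bar z_2\hat s$, and $\hat t=-\bar z_1\hat s$. From $Q_T^2=\hat t\hat u/\hat s$ we obtain
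\begin{equation}
\rho\equiv\frac{Q_T^2}{Q^2}=\bar z_1\,\frac{\bar z_2}{z_2},\qquad
\omega\equiv\frac{Q_T^2}{M_T^2}=\frac{\bar z_1\bar z_2}{\eta},\qquad \eta=1-z_1\bar z_2 .
\label{fact}
\end{equation}
The rule (\ref{xc}) retains only the point $\bar z_1=Q_T/(M_T+Q_T)$ of the curve $\rho=\mathrm{const}$. With $\zeta=1-z_1z_2$, the hard functions become
\begin{equation}
h_{q\bar q}=C_F\frac{z_1^2+\eta^2}{z_1\bar z_1\bar z_2},\qquad
h_{gq}=T_F\frac{z_1^2+\zeta^2}{z_1\bar z_2},\qquad
h_{qg}=T_F\frac{\eta^2+\zeta^2}{\bar z_1},
\end{equation}
and the measure in Eq.~(\ref{LO}) is $d\ln x\;dz_1\,dz_2/z_2$.

Our observables are the moments
\begin{equation}
\Sigma_\nu(x)=\int_0^\infty dQ_T^2\;\omega^\nu\,\frac{d\sigma}{dQ^2\,dy\,dQ_T^2}\bigg|_{y=\ln[Q^2/(xM_T\sqrt S)]}.
\label{moment}
\end{equation}
The cross section here is $r_\sigma(y,Q_T)$ times its known value for $R_a=1$. Moments of $Q_T$ were considered already in Ref.~\cite{APP}; the weight used here lies between $0$ and $1$. For $\nu>0$, the Born and virtual terms drop out, and the logarithms at $Q_T\to0$ are integrable at each order in $\alpha_s$~\cite{CSS}.

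Inserting Eq.~(\ref{LO}), we find for $\nu>0$
\begin{equation}
\Sigma_\nu(x)=a_s\int_x^{\xi_m}\frac{d\xi}{\xi}\Big[\bar z_2^{\,\nu-1}\sum_jU_{\nu j}\,f_{j/A}(\xi)+\bar z_2^{\,\nu}\,V_\nu\,g_A(\xi)\Big],
\label{master}
\end{equation}
where $z_2=x/\xi$ and
\begin{align}
U_{\nu j}(x,z_2)&=\sigma_j\int_{x_1}^1\frac{dz_1}{z_1}\frac{\bar z_1^{\,\nu-1}}{\eta^\nu}
\Big[C_F(z_1^2+\eta^2)f_{\bar j/p}+T_F\bar z_1(z_1^2+\zeta^2)g_p\Big],\label{U}\\
V_\nu(x,z_2)&=T_F\int_{x_1}^1dz_1\,\frac{\bar z_1^{\,\nu-1}}{\eta^\nu}\,(\eta^2+\zeta^2)\,q_p .\label{V}
\end{align}
The proton PDFs in these kernels are evaluated at $\xi_1=x_1/z_1$.

\section{Reconstruction of nuclear parton distributions}
\label{sec:inversion}

\subsection{Statement of the result}

We take the proton PDFs as known and impose three conditions on them.
\begin{itemize}
\item[(P1)] They are non-negative and real-analytic for $0<\xi<1$, and bounded near $\xi=1$. Moreover $q_p>0$ and $g_p>0$ for $0<\xi<1$.
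\item[(P2)] The ratio $g_p/q_p$ stays bounded as $\xi\to1$.
\item[(P3)] The ratio $\xi q_p/g_p$ tends to zero as $\xi\to0$.
\end{itemize}
Condition (P2) expresses quark dominance at large $\xi$. Condition (P3) holds unless the gluon is suppressed relative to the sea by a full power of $\xi$.

Some flavor combinations may be absent from the cross section. For a constant vector $\lambda_j$, define
\begin{equation}
p_\lambda(\xi)=\sum_j\sigma_j\lambda_jf_{\bar j/p}(\xi),\qquad \Lambda=\sum_j\sigma_j\lambda_j .
\end{equation}
Let $\mathcal Z$ be the space of vectors with $p_\lambda\equiv0$ and $\Lambda=0$. A change of $f_{j/A}(\xi)$ along $\mathcal Z$ leaves all luminosities (\ref{lumi}) unchanged. We choose a basis $e^{(1)},\dots,e^{(n-1)}$ of a complement of $\mathcal Z$, and call $\Phi_1,\dots,\Phi_{n-1}$ the components of $f_{j/A}$ along it. The gluon is represented by
\begin{equation}
\Phi_n(x)=\int_x^{\xi_m}\frac{d\xi}{\xi}\,g_A(\xi),\qquad g_A=-x\frac{d\Phi_n}{dx}.
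\label{G}
\end{equation}
If the ten quark PDFs of a five-flavor proton are linearly independent, then $\mathcal Z=0$ and $n=11$. If their only linear relations are $s=\bar s$, $c=\bar c$, and $b=\bar b$, then $n=8$. The unknowns in that case are the nuclear $u$, $\bar u$, $d$, $\bar d$, $s+\bar s$, $c+\bar c$, $b+\bar b$, and $g$.

Our main result is the following.

\medskip\noindent
{\it Assume (P1)--(P3). Let $\tau<x_0<\xi_m$, and let the nuclear PDFs be continuously differentiable on $[x_0,\xi_m]$. For almost every choice of $n+1$ exponents $\nu$ in the interval $(1,2)$, the $O(\alpha_s)$ moments $\Sigma_\nu$ on $[x_0,\xi_m]$ determine $\Phi_1,\dots,\Phi_{n-1}$ and $g_A$ uniquely on that interval. The solution is given by the uniformly convergent series (\ref{series}) and obeys the stability bound (\ref{stable}).}
\medskip

Nothing more can be extracted at this order, because partons with $\xi<\tau$ and flavor combinations in $\mathcal Z$ do not contribute. At $\sqrt S=8.8$ TeV, the limit $\tau$ is $1.0\cdot10^{-4}$ for $Q=90$ GeV and $8.3\cdot10^{-7}$ for $Q=8$ GeV. The rest of this section contains the proof.

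\subsection{Reduction to a Volterra equation}

We first check that the kernels are smooth. Split the integrals (\ref{U}) and (\ref{V}) at a fixed $z_*$ with $\tau/x_0<z_*<1$. For $z_1>z_*$, the proton PDFs are sampled in a compact subset of $(0,1)$, and the factor $\bar z_1^{\,\nu-1}$ does not depend on $x$ or $z_2$. For $z_1<z_*$, we integrate over $\xi_1$ instead. Then $x$ enters only through smooth factors and through the lower limit $x_1/z_*$, which is interior to $(0,1)$. Since also $\eta\ge z_2>0$, both kernels are smooth in $(x,z_2,\nu)$ for $x>\tau$, $0<z_2\le1$, and $\nu>0$. They are analytic in $\nu$ for $\mathrm{Re}\,\nu>0$.

Next we substitute Eq.~(\ref{G}) into the gluon term of Eq.~(\ref{master}) and integrate by parts. The boundary terms vanish, because $\bar z_2=0$ at $\xi=x$ and $\Phi_n(\xi_m)=0$. All unknowns then enter in the same way:
\begin{equation}
\Sigma_\nu(x)=a_s\int_x^{\xi_m}d\xi\;\xi^{-\nu}(\xi-x)^{\nu-1}\sum_{i=1}^nK_{\nu i}(x,x/\xi)\,\Phi_i(\xi),
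\label{abel}
\end{equation}
with
\begin{equation}
K_{\nu i}=\sum_je^{(i)}_jU_{\nu j}\quad(i<n),\qquad
K_{\nu n}=z_2\Big(\nu V_\nu-\bar z_2\frac{\partial V_\nu}{\partial z_2}\Big).
\end{equation}

This is a system of Abel equations, to which we apply the classical reduction~\cite{GV}. For $1<\nu<2$, let $c_\nu=\Gamma(\nu)\Gamma(2-\nu)$ and define the fractional derivative of the data,
\begin{equation}
\widetilde\Sigma_\nu(x)=\frac{x^\nu}{a_sc_\nu}\,\frac{d^2}{dx^2}\int_x^{\xi_m}dx'\,(x'-x)^{1-\nu}\,\Sigma_\nu(x').
\label{frac}
\end{equation}
We insert Eq.~(\ref{abel}), exchange the integrations, and put $x'=x+\theta(\xi-x)$. The integral in Eq.~(\ref{frac}) becomes
\begin{equation}
a_sc_\nu\int_x^{\xi_m}d\xi\;\xi^{-\nu}(\xi-x)\sum_iW_{\nu i}(x,\xi)\,\Phi_i(\xi),
\end{equation}
where
\begin{equation}
W_{\nu i}(x,\xi)=\frac1{c_\nu}\int_0^1d\theta\;\theta^{1-\nu}(1-\theta)^{\nu-1}K_{\nu i}(x',x'/\xi).
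\end{equation}
The function $W$ is smooth for $x_0\le x\le\xi\le\xi_m$, and $W_{\nu i}(x,x)=K_{\nu i}(x,1)$. Taking the two derivatives gives, in matrix notation,
\begin{equation}
\widetilde\Sigma(x)=H(x)\,\Phi(x)+\int_x^{\xi_m}\frac{d\xi}{\xi}\,J(x,\xi)\,\Phi(\xi),
\label{volterra}
\end{equation}
\begin{equation}
H_{\nu i}(x)=K_{\nu i}(x,1),\qquad
J_{\nu i}=x^\nu\xi^{1-\nu}\frac{\partial^2}{\partial x^2}\big[(\xi-x)W_{\nu i}\big].
\end{equation}
It remains to choose the exponents so that $H(x)$ has rank $n$ at every $x$.

\subsection{Separation of the gluon and the quark flavors}
\label{sec:rank}

Fix $x>\tau$ and a vector $v\in\mathbb R^n$, and consider
\begin{equation}
F(x,v,\nu)=\sum_iH_{\nu i}(x)\,v_i .
\end{equation}
We show that $F$ can vanish for all $\nu$ only if $v=0$.

Put $\lambda=\sum_{i<n}v_ie^{(i)}$. At $z_2=1$ we have $\eta=1$ and $\zeta=\bar z_1$, so that
\begin{equation}
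F=\int_{x_1}^1dz\;\bar z^{\,\nu-1}\big[\phi(z)+\nu\,v_n\,\psi(z)\big],
\label{F}
\end{equation}
with
\begin{align}
\phi(z)&=\frac1z\Big[C_F(1+z^2)\,p_\lambda(x_1/z)+T_F\Lambda\,\bar z\,(z^2+\bar z^2)\,g_p(x_1/z)\Big],\\
\psi(z)&=T_F\,(1+\bar z^2)\,q_p(x_1/z).
\end{align}
The extra factor $\nu$ in Eq.~(\ref{F}) distinguishes the gluon. It acts like a derivative on $\psi$ or, equivalently, like an integral on $\phi$. Define
\begin{equation}
\Xi(z)=\int_{x_1}^z\frac{dz'}{1-z'}\,\phi(z'),
\end{equation}
which vanishes at $z=x_1$ and grows at most logarithmically as $z\to1$. An integration by parts gives
\begin{equation}
F=\nu\int_{x_1}^1dz\;\bar z^{\,\nu-1}\big[\Xi(z)+v_n\psi(z)\big].
\end{equation}
Suppose that $F$ vanishes for all $\nu$. Taking $\nu=1,2,\dots$, we see that the integrable function $\Xi+v_n\psi$ is orthogonal to all polynomials. Hence
\begin{equation}
v_n\,\psi(z)=-\Xi(z),\qquad x_1<z<1 .
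\label{null}
\end{equation}

Consider this identity near $z=x_1$, where $\xi_1\to1$. Positivity gives $|p_\lambda|\le q_p\max_j|\lambda_j|$, and (P2) bounds $g_p$ by a multiple of $q_p$. Thus $|\phi|/\bar z\le C\psi$ there, for some constant $C$. Let $\Psi(z)=\int_{x_1}^z\psi\,dz'$. If $v_n\ne0$, Eq.~(\ref{null}) implies
\begin{equation}
\Psi'(z)\le\frac{C}{|v_n|}\,\Psi(z),\qquad \Psi(x_1)=0 .
\end{equation}
Gronwall's inequality then forces $\Psi=0$ near $x_1$, which contradicts $q_p>0$. Therefore $v_n=0$.

Equation~(\ref{null}) now gives $\phi=0$, that is,
\begin{equation}
C_F(1+z^2)\,p_\lambda(\xi)=-T_F\Lambda\,(1-z)\big[z^2+(1-z)^2\big]\,g_p(\xi),\qquad z=x_1/\xi ,
\end{equation}
for $x_1<\xi<1$. By analyticity the identity holds for all $0<\xi<1$. As $\xi\to0$, the polynomial on the left grows as $z^2$ and the one on the right as $z^3$. Hence $|\Lambda|\le C'\xi q_p/g_p$, which tends to zero by (P3). It follows that $\Lambda=0$ and $p_\lambda\equiv0$, so that $\lambda\in\mathcal Z$. Since $\lambda$ lies in a complement of $\mathcal Z$, we conclude that $v=0$.

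\subsection{The number of moments}

We now use a dimension count of the kind employed by Sontag~\cite{Sontag} for parameter identification. Call a set of exponents $(\nu_1,\dots,\nu_{n+1})$ exceptional if $H(x)$ has rank below $n$ at some $x>\tau$. For such a set there is a unit vector $v$ with $F(x,v,\nu_r)=0$ for all $r$.

By Sec.~\ref{sec:rank}, $F$ is an analytic function of $\nu$ that is not identically zero. Each $\nu_r$ is therefore a zero of finite order $k_r\ge1$, and a simple zero of $\partial_\nu^{k_r-1}F$. By the implicit function theorem, the equations $\partial_\nu^{k_r-1}F(x,v,\nu_r)=0$ locally express all $\nu_r$ as smooth functions of $(x,v)$.

The pairs $(x,v)$ form a manifold of dimension $n$, and there are countably many choices of the orders $k_r$. The exceptional sets are thus covered by countably many smooth images of $n$-dimensional domains. These have measure zero in $\mathbb R^{n+1}$.

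\subsection{Solution and stability}

For non-exceptional exponents, the left inverse $H^+=(H^TH)^{-1}H^T$ is smooth on $[x_0,\xi_m]$. Multiplying Eq.~(\ref{volterra}) by it gives
\begin{equation}
\Phi=H^+\widetilde\Sigma-\mathcal J\Phi,\qquad
(\mathcal J\Phi)(x)=\int_x^{\xi_m}\frac{d\xi}{\xi}\,H^+(x)J(x,\xi)\,\Phi(\xi).
\label{second}
\end{equation}
Let $\beta$ be the maximum of $\|H^+J\|$ for $x_0\le x\le\xi\le\xi_m$. The integrations in $\mathcal J^l$ are ordered, so that
\begin{equation}
\|(\mathcal J^l\Phi)(x)\|\le\frac{[\beta\ln(\xi_m/x)]^l}{l!}\,\max_{x'\ge x}\|\Phi(x')\| .
\end{equation}
Iterating Eq.~(\ref{second}) therefore yields its only continuous solution,
\begin{equation}
\Phi=\sum_{l=0}^\infty(-\mathcal J)^l\,H^+\widetilde\Sigma,\qquad g_A=-x\frac{d\Phi_n}{dx}.
\label{series}
\end{equation}
The series converges uniformly, with no smallness assumption. By linearity, a change $\delta\widetilde\Sigma$ of the data produces a change
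\begin{equation}
\|\delta\Phi(x)\|\le\Big(\frac{\xi_m}{x}\Big)^{\beta}\max_{x'\ge x}\|H^+\delta\widetilde\Sigma(x')\| .
\label{stable}
\end{equation}
Differentiating Eq.~(\ref{second}) bounds $\delta g_A$ by a constant times the maxima of $\delta\widetilde\Sigma$ and its first derivative. This completes the proof.

The quarks thus require fewer than two derivatives of the measured moments, and the gluon fewer than three, however many flavors there are.

\section{Consequences for proton-lead collisions}
\label{sec:lead}

\subsection{The gluon from two moments}

The reconstruction simplifies if all quark flavors have a common ratio $R_q(x)$. The Born-level moment $\Sigma_0(x)=L_{q\bar q}(x_1,x)$ then gives
\begin{equation}
R_q(x)=\Sigma_0(x)\big/\Sigma_0(x)\big|_{R=1}.
\end{equation}
The quark term of $\Sigma_1$ in Eq.~(\ref{master}) is now known and can be subtracted. The same is true if the nuclear quarks are taken from other measurements.

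Call the remainder $\Sigma_1^g$, and let $D=x\,\partial/\partial x$ at fixed $\xi$. Applying $D$ twice to Eq.~(\ref{master}) gives
\begin{equation}
V_1(x,1)\,g_A(x)=\frac{D^2\Sigma_1^g(x)}{a_s}-\int_x^{\xi_m}\frac{d\xi}{\xi}\;g_A(\xi)\,D^2\Big[\Big(1-\frac x\xi\Big)V_1\Big(x,\frac x\xi\Big)\Big].
\label{two}
\end{equation}
The coefficient
\begin{equation}
V_1(x,1)=T_F\int_{x_1}^1dz\,(1+\bar z^2)\,q_p(x_1/z)
\end{equation}
is positive. Equation~(\ref{two}) is therefore solved by the same convergent iteration, and (P2) and (P3) are not needed. The rapidity distribution and the mean of $Q_T^2/M_T^2$ play the roles that $F_2$ and $F_L$ play in Ref.~\cite{Lappi}, where the gluon also requires two derivatives.

A solvable example indicates the size of the gluon signal. Take all PDFs proportional to $1/\xi$, with equal quark flavors, a gluon $\kappa$ times as large as each of them, and constant $R_q$ and $R_g$. Extend the integrals down to $z_{1,2}=0$. In terms of $w_1=\bar z_1$ and $w_2=z_1\bar z_2$, they run over the triangle $w_1+w_2<1$ and reduce to
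\begin{align}
\int dw_1dw_2\,\frac{(1-w_1)^2+(1-w_2)^2}{(1-w_1)(1-w_2)}&=\frac32,\\
\int dw_1dw_2\,\frac{w_2\,[(1-w_2)^2+(w_1+w_2)^2]}{(1-w_1)(1-w_2)}&=\frac{2\pi^2}3-\frac{215}{36}\approx0.61 .
\end{align}
Hence
\begin{equation}
\Sigma_1\approx a_s\,\Sigma_0\big|_{R=1}\,\big[\,2R_q+0.304\,\kappa\,(R_q+R_g)\,\big].
\end{equation}
For $\kappa=20$ and $R_q=R_g$, the nuclear gluon supplies 43\% of the moment.

\subsection{Higher orders}

Assume now that $\mathcal Z=0$, or that the nuclear PDFs $f$ have no component along $\mathcal Z$. Write the perturbative expansion of the moments as
\begin{equation}
\Sigma/a_s=\big(\mathcal K^{(0)}+a_s\mathcal K^{(1)}+a_s^2\mathcal K^{(2)}+\dots\big)f .
\end{equation}
The linear operators $\mathcal K^{(1)}$ and $\mathcal K^{(2)}$ follow from the known NLO and NNLO spectra~\cite{AR,NNLO}. At any order, only partons with $\xi\ge x$ contribute, so the problem still closes on $[x_0,\xi_m]$.

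Equations (\ref{frac}) and (\ref{series}) define a linear map $\mathcal L$ with $\mathcal L\mathcal K^{(0)}=1$. As in deep inelastic scattering~\cite{Lappi}, we can iterate it:
\begin{equation}
f^{[0]}=\mathcal L\,\frac{\Sigma}{a_s},\qquad
f^{[k]}=\mathcal L\Big[\frac{\Sigma}{a_s}-\sum_{l=1}^ka_s^l\,\mathcal K^{(l)}f^{[k-1]}\Big].
\end{equation}
Subtracting $f=\mathcal L\mathcal K^{(0)}f$ gives
\begin{equation}
f^{[k]}-f=\sum_{l=1}^ka_s^l\,\mathcal L\mathcal K^{(l)}\big(f-f^{[k-1]}\big)+O(a_s^{k+1}).
\end{equation}
By induction, $f^{[k]}=f+O(a_s^{k+1})$. This is an identity between expansions in $a_s$, valid when the functions are smooth enough for the derivatives in $\mathcal L$ to exist. We do not claim that the expansion converges.

\subsection{Restricted ranges of $y$ and $Q_T$}

The moments involve the whole spectrum. If the nuclear PDFs are also real-analytic for $\tau<\xi<\xi_m$, uniqueness holds with much less information.

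The physical region $\tau<x<\xi_m$, $0<\rho<(1-x_1)(\xi_m/x-1)$ is connected. At each of its points, the $O(\alpha_s)$ spectrum is an integral along the arc $\xi_2=x(1+\rho/\bar z_1)$, which runs from $\xi_1=1$ to $\xi_2=\xi_m$. Both $\bar z_1$ and $\bar z_2$ stay away from zero on this arc.

Cut the arc at an interior point. Integrate over $\xi_1$ on the part that ends at $\xi_1=1$, and over $\xi_2$ on the other part. Then $x$ and $\rho$ enter only through analytic factors, through PDFs at interior arguments, and through the position of the cut. The spectrum is therefore analytic throughout the physical region. Two spectra that agree on an open subset agree everywhere and have equal moments. By Sec.~\ref{sec:inversion}, they come from the same $\Phi$. Any open region of $(y,Q_T)$ thus fixes the solution, including a region that lies entirely at large $Q_T$. The stability bound (\ref{stable}) does not carry over to this continuation.

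This has an exact consequence at every fixed order. Let the nuclear PDFs depend linearly on $m$ parameters, with analytic basis functions that are independent modulo $\mathcal Z$. Their $m$ lowest-order spectra are linearly independent on any open region. Hence the region contains $m$ points at which the matrix of predictions is nonsingular.

At N$^k$LO, with the proton PDFs held fixed and one factor $a_s$ removed from each entry, the determinant of this matrix is a polynomial in $a_s$. Its degree is at most $mk$, and it is nonzero at $a_s=0$. The N$^k$LO spectrum therefore fixes all $m$ parameters, except for at most $mk$ values of the coupling.

\subsection{Nonperturbative smearing}

Reference~\cite{GGNSW} identifies the nuclear broadening of the $Q_T$ spectrum as a main uncertainty. Its effect on the moments can be bounded without choosing a shape for it. Let each pair receive an isotropic transverse kick $\vec k_T$ at fixed $Q$ and $P_2\cdot q$, as in eikonal rescattering off the nucleus. Such a kick leaves $x$ unchanged.

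In the $\vec Q_T$ plane,
\begin{equation}
\nabla^2\omega^\nu=\frac4{Q^2}\,\Big[\nu\,\omega^{(\nu-1)/2}(1-\omega)\Big]^2\,\Big[1-\Big(1+\frac1\nu\Big)\omega\Big].
\end{equation}
For $\nu\ge1$, the last bracket lies between $-1$ and $1$. The first is at most $1-\omega^\nu$, as follows from $\sinh\nu s\ge\nu\sinh s$ with $\omega=e^{-2s}$. Thus $|\nabla^2\omega^\nu|\le4/Q^2$.

By Gauss's theorem, the mean of a function over a circle of radius $k_T$ differs from its central value by at most $k_T^2/4$ times the maximum modulus of its Laplacian. Averaging over the events at a given $x$, we obtain
\begin{equation}
|\delta\Sigma_\nu(x)|\le\frac{\langle k_T^2\rangle}{Q^2}\,\Sigma_0(x),\qquad\nu\ge1 .
\end{equation}
A Gaussian factor $\exp(-ab^2)$ in impact parameter space corresponds to $\langle k_T^2\rangle=4a$. The largest increase of $a$ considered in Ref.~\cite{GGNSW} for the $Z$ boson is $0.8\ \mathrm{GeV}^2$. A kick of this size shifts each moment by less than $4\cdot10^{-4}\,\Sigma_0$, while the moments themselves are of order $a_s\Sigma_0$, with $a_s\approx0.02$. The bound applies to the moments. Its effect on the reconstructed PDFs also depends on how the broadening varies with $x$.

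\section{Conclusions}
\label{sec:conclusions}

We have solved the inverse problem for inclusive $Z/\gamma^*$ production in proton-nucleus collisions at order $\alpha_s$. Under conditions (P1)--(P3), the spectrum at one mass and one energy determines the nuclear gluon and every quark combination that enters it, over the full kinematic range. A finite set of bounded moments is enough, and Eq.~(\ref{series}) gives the solution. The correlation found in Ref.~\cite{GGNSW} is thereby replaced by an exact inversion, which needs none of the additional final states used in Ref.~\cite{YRZ}. At higher orders we obtained a perturbative recursion, and uniqueness for finite linear parametrizations at all but finitely many values of the coupling.

We have not evaluated $H^+$ or $\beta$ for a fitted proton set, nor estimated the attainable statistical precision. Flavors whose proton distributions are nearly proportional will be hard to separate, and Eq.~(\ref{two}) is the natural first application. Uniqueness for unparametrized PDFs in the resummed cross section remains open, as does the lead-lead problem, which is quadratic in the unknowns.

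\end{document}
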